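\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Small Mean Oscillation: Moving Frames, and the Failure of Regularity for Harmonic Maps of Every Order Other Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that small mean oscillation does not imply regularity for weakly $s$-harmonic maps of any order $s\neq1$, in any dimension $m>2s$. This covers biharmonic, polyharmonic and fractional harmonic maps, and harmonic maps with a free boundary. For an open dense set of closed targets, every smooth map can be approximated in $BMO$ by finite-energy weak solutions which belong to $VMO$ and are discontinuous everywhere. An ellipse is such a target.

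We also answer a question of Appolloni and Sharp. A Grassmannian-valued Sobolev map with small $BMO$ seminorm always has a finite-energy frame with small $BMO$ seminorm, but it may have no such Coulomb frame.
\end{abstract}

\section{Introduction}

Mean oscillation entered the regularity theory of harmonic maps through the duality between the Hardy space and $BMO$. Evans \cite{Ev} and Bethuel \cite{Be} used it to prove that a weakly harmonic map is smooth wherever its energy is small on all scales, and Rivi\`ere--Struwe \cite{RS} extended this to systems with an antisymmetric potential. Some hypothesis is needed, since Rivi\`ere \cite{Ri} constructed weakly harmonic maps $B^3\to S^2$ which are discontinuous everywhere. Appolloni and Sharp \cite{AS} recently showed that for closed homogeneous targets the hypothesis need not involve derivatives: a weakly harmonic map with small $BMO$ seminorm is smooth.

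The energy-based theory has been carried over to other orders. In the critical dimension, continuity into general targets is known for biharmonic maps \cite{LR}, polyharmonic maps \cite{GS} and half-harmonic maps \cite{DR}. In higher dimensions there are small-energy theorems for biharmonic maps \cite{CWY,Wa}, for harmonic maps with a free boundary \cite{Sch}, and for fractional harmonic maps into spheres \cite{MPS,KNS}. The last of these rest on a nonlocal form of the same duality \cite{MS}. It is therefore natural to expect that the criterion of \cite{AS} carries over as well.

Our main result is that it fails at \emph{every} order other than one, in every supercritical dimension, and for a generic target. To our knowledge, no discontinuous finite-energy solution in $VMO$ was previously known for any of these equations.

Throughout, $\cN^n\hookrightarrow\R^d$ is a smooth, closed, connected submanifold with $n\geq1$. Its second fundamental form is $\A$, and $\T(p)$ is the orthogonal projection onto $\T_p\cN$. We write
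\[
[f]_{BMO}=\sup_B\Big(\frac1{|B|}\int_B|f-f_B|^2\Big)^{1/2},
\]
where $B$ ranges over the balls in the domain and $f_B$ is the mean of $f$ on $B$. The space $VMO$ is the closure of the continuous functions in $BMO$.

\subsection{Weakly $s$-harmonic maps of small mean oscillation}

We work on $\TT=\R^m/\Z^m$ and regard functions on $\TT$ as periodic functions on $\R^m$. For $s>0$ put
\[
\La=(-\Delta)^s,\qquad \la u,v\ra_s=\int_\TT\La^{1/2}u\cdot\La^{1/2}v,\qquad [u]_s^2=\la u,u\ra_s .
\]
A map $u\in H^s(\TT,\cN)$ is \emph{weakly $s$-harmonic} if
\begin{equation}\label{eq:weak}
\la u,\T(u)\varphi\ra_s=0\qquad\text{for all }\varphi\in H^s\cap L^\infty(\TT,\R^d).
\end{equation}
For $s=1$ these are the weakly harmonic maps. For $s=2,3,\dots$ they are the extrinsic biharmonic and polyharmonic maps. Our hypothesis on the target is
\begin{equation}\label{eq:G}
\text{no unit speed geodesic $\gamma:\R\to\cN$ has constant curvature $|\gamma''|$ in $\R^d$.}\tag{G}
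\end{equation}
The embeddings of a given manifold which satisfy \eqref{eq:G} form an open dense set, as we check in the Appendix.

\begin{theorem}\label{main}
Let $s>0$, $s\neq1$ and $m>2s$, and suppose that $\cN$ satisfies \eqref{eq:G}. For every $u_0\in C^\infty(\TT,\cN)$ and $\delta>0$ there is a weakly $s$-harmonic map $u\in H^s(\TT,\cN)\cap VMO$ such that
\[
\|u-u_0\|_{L^1}+[u-u_0]_{BMO}<\delta
\]
and the essential range of $u$ on every ball is the whole of $\cN$. If $u_0$ is $s$-harmonic, for instance constant, then we may also require $[u-u_0]_s<\delta$.
\end{theorem}

Symmetry lets us reach some targets which violate \eqref{eq:G}.

\begin{corollary}\label{cor}
Let $s>0$, $s\neq1$ and $m>2s$, and let $\cN$ be any ellipsoid other than a round sphere. There are weakly $s$-harmonic maps $\TT\to\cN$ in $VMO$, with arbitrarily small energy and $BMO$ seminorm, which are discontinuous everywhere.
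\end{corollary}

\begin{remark}
As a Riemannian manifold an ellipse is a circle, so it is one of the targets allowed in \cite{AS}. The regularity theorem proved there thus becomes false when the order $1$ is replaced by $1\pm\eta$, however small $\eta>0$ is, provided $m\ge3$.
\end{remark}

\begin{remark}
Take $s=\frac12$ and $m\geq2$. The Poisson extension of $u$ to $\TT\times(0,\infty)$ is a finite-energy harmonic map into $\R^d$ with free boundary on $\cN$. So the $BMO$ criterion also fails for ordinary harmonic maps at a free boundary, in domains of dimension at least three.
\end{remark}

\begin{remark}
The proof gives no information when $s=1$, because the number $q$ in Lemma \ref{lem:profile} then vanishes for every profile. It also gives no information for round spheres.
\end{remark}

\paragraph{Outline of the proof of Theorem \ref{main}}
We construct smooth maps whose tension $\tau(u)=\T(u)\La u$ tends to zero in $L^1$. One step adds a lattice of very narrow bumps of height about $\eps$, each running along the geodesic in the direction of $\tau(u)$. The far fields of the bumps cancel part of the old tension, and new tension appears in their cores.

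For a flat target the $L^1$ norm of the tension would be unchanged. For a curved target and $s\neq1$, a bump of height $a$ multiplies it by approximately
\[
1+qa^3\,\frac{\ed}{\ed t}|\gamma''|^2,\qquad q\neq0 .
\]
We use taller bumps where this factor is less than one and shorter bumps elsewhere. A suitably weighted $L^1$ norm then decreases by a factor $1-c\eps^3$ at every step, and the energies of the corrections are summable. Different steps live on widely separated scales, so the total mean oscillation remains $O(\eps)$.

The relation between the size and the spacing of the bumps is the critical one of Cioranescu--Murat \cite{CM}. The iteration is in the spirit of convex integration \cite{MSv}. The idea of making a solution singular everywhere by inserting defects of small energy is taken from \cite{Ri}. The details are in Section \ref{sec:main}.

\subsection{Moving frames under a $BMO$ hypothesis}

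Identify the Grassmannian $G(n,d)$ with the orthogonal projections of rank $n$. It is proved in \cite{AS} that a map $\Pi:B_1^m\to G(n,d)$ whose gradient is small in the Morrey space $M^{2,m-2}$ has finite-energy Coulomb frames, that is, frames with $\ed^\ast(e_i\cdot\ed e_j)=0$. This extends \cite[Lemma 5.1.4]{He}. The authors of \cite{AS} ask whether smallness of $[\Pi]_{BMO}$ suffices, with a corresponding $BMO$ bound on the frame. The answer depends on whether the Coulomb condition is kept.

\begin{theorem}\label{frames}
\begin{enumerate}
\item There are $\eps>0$ and $C<\infty$, depending only on $m$ and $d$, with the following property. If $\Pi\in W^{1,2}(B_1^m,G(n,d))$ and $[\Pi]_{BMO}<\eps$, then $\Pi=P\,\Pi_\infty P^{-1}$ for a constant projection $\Pi_\infty$ and a map $P\in W^{1,2}(B_1^m,\mathrm{SO}(d))$ with
\[
[P]_{BMO}\leq C[\Pi]_{BMO},\qquad \|\ed P\|_{L^2}\leq C\|\ed\Pi\|_{L^2}.
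\]
\item For $m\geq2$ there are $c(m)>0$ and smooth maps $u:B_1^m\to S^2$ of arbitrarily small oscillation such that every finite-energy Coulomb frame of $u^\ast\T S^2$ has $BMO$ seminorm at least $c(m)$.
\end{enumerate}
\end{theorem}

Applying $P$ to a fixed basis adapted to $\Pi_\infty$ gives frames for $\Pi\R^d$ and its orthogonal complement. For a map $u$ into $\cN$ we take $\Pi=\T(u)$, which satisfies $[\Pi]_{BMO}\leq C(\cN)[u]_{BMO}$. The frame $P$ is obtained by parallel transport along the heat extension of $\Pi$, a linear version of Tao's caloric gauge \cite{Ta}. The proof is in Section \ref{sec:frames}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Fix $s\neq1$, $m>2s$ and an integer $k>s$. On $\R^m$ we use the formula
\begin{equation}\label{eq:fd}
\La F(x)=c\int_{\R^m}\sum_{j=-k}^k(-1)^j\binom{2k}{k+j}F(x+jy)\,\frac{\ed y}{|y|^{m+2s}},\qquad c=c(m,s,k)>0,
\end{equation}
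for smooth $F$ which are bounded with all their derivatives. It is valid for integer $s$ too, because the sum has Fourier symbol $(2-2\cos y\cdot\xi)^k$; see \cite{AJS}.

Call $F$ an \emph{$(M,\rho)$-bump at $x_0$} if $\supp F\subset B_\rho(x_0)$ and $|\nabla^jF|\leq M\rho^{-j}$ for $j\leq2k$. Write $\la y\ra=(1+|y|^2)^{1/2}$, and let $S^a$ be the space of smooth $F$ with $|\nabla^jF|\leq C_j\la y\ra^{-a-j}$ for all $j$.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item If $F$ is an $(M,\rho)$-bump at $x_0$, then
\begin{equation}\label{eq:bump}
|\La F(x)|\leq CM\rho^{-2s}\big(1+|x-x_0|/\rho\big)^{-m-2s}.
\end{equation}
The right hand side has integral $CM\rho^{m-2s}$. Moreover $\La F\in S^{m+2s}$ and $\int\La F=0$.
\item If $F\in S^a$ with $0<a<m$, then $|\La F|\leq C\la y\ra^{-a-2s}$, where $C$ is controlled by $C_0,\dots,C_{2k}$. If also $a>m-2s$, then $\int\La F=0$.
\item If $F_1,F_2\in S^{m-2s}$, then $\int F_1\La F_2=\int F_2\La F_1$.
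\end{enumerate}
\end{lemma}

\begin{proof}
For a bump the sum in \eqref{eq:fd} is $O(M\min(1,|y|/\rho)^{2k})$, so $|\La F|\leq CM\rho^{-2s}$. Off the support, \eqref{eq:fd} is a constant multiple of $\int F(y)|x-y|^{-m-2s}\ed y$. The integral of $\La F$ vanishes because its Fourier transform does at the origin. This proves 1.

For 2, write $F$ as a sum of $(C\rho^{-a},\rho)$-bumps at $0$, over dyadic $\rho\geq1$, and add the bounds \eqref{eq:bump}. The series converges in $L^1$ when $a>m-2s$. For 3, multiply both functions by a cut-off at scale $R$ and let $R\to\infty$. By 2 the integrands are dominated by $C\la y\ra^{2s-2m}$.
\end{proof}

We first choose the shape of the bumps. Fix $0<\beta<\min(2s,m-2s)$, and for $w\in S^{m-2s}$ set
\[
q(w)=\frac18\int w^2\La(w^2)-\frac16\int w\,\La(w^3).
\]

\begin{lemma}\label{lem:profile}
There is $w\in S^{m-2s}$ such that $g:=\La w$ belongs to $S^{m+\beta}$ and
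\[
g\geq c\la y\ra^{-m-\beta},\qquad \int g=1,\qquad \mu:=\int wg>0,\qquad q:=q(w)\neq0
\]
for some $c>0$. Also $w=\Gamma\ast g$, where $\Gamma=c_{m,s}|y|^{2s-m}$ is the fundamental solution of $\La$.
\end{lemma}

\begin{proof}
Let $0\neq\chi\in C_c^\infty(\R^m)$ and $\phi=\chi\cos(Ly_1)$. Then
\[
\phi^2=\tfrac12\chi^2(1+\cos2Ly_1),\qquad \phi^3=\tfrac14\chi^3(3\cos Ly_1+\cos3Ly_1).
\]
By Plancherel's theorem,
\[
\lim_{L\to\infty}L^{-2s}q(\phi)=\Big(\frac18\cdot\frac{4^s}8-\frac16\cdot\frac38\Big)\int\chi^4=\frac{4^s-4}{64}\int\chi^4 .
\]
Since $s\neq1$, we can fix $\phi$ with $q(\phi)\neq0$.

Let $g_0=\la y\ra^{-m-\beta}$ and $w_0=\Gamma\ast g_0$. Then $w_0\in S^{m-2s}$. To see this at a distant point $x$, split $g_0$ by a cut-off at radius $|x|/2$, and put the derivatives on $\Gamma$ in the inner part and on $g_0$ in the outer part.

For small $t$ the function $\La(w_0+t\phi)=g_0+t\La\phi$ lies in $S^{m+\beta}$ and is comparable to $g_0$, by Lemma \ref{lem:lin}. Its potential $w_0+t\phi$ is therefore positive. The polynomial $t\mapsto q(w_0+t\phi)$ has leading coefficient $q(\phi)\neq0$, so it is nonzero for some small $t$. Multiplying by a positive constant gives $\int g=1$.
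\end{proof}

From now on $w$ is fixed. If $b$ is smooth and $b(0)=b'(0)=0$, then $b(w)\in S^{2(m-2s)}\subset S^{m-2s+\beta}$. Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:b}
|\La(b(w))|\leq C\|b\|_{C^{2k+2}}\,g,\qquad \int\La(b(w))=0,
\end{equation}
where the norm is taken over a fixed interval containing $0$ and the range of $w$.

Next we define the weighted norm. Let $S\cN$ be the unit tangent bundle, $X$ the generator of the geodesic flow $\mathcal G_t$, and $K(p,v)=|\A(v,v)|^2$. Along a unit speed geodesic, $K=|\gamma''|^2$.

\begin{lemma}\label{lem:weight}
If \eqref{eq:G} holds, there are smooth functions $e>0$ and $\psi$ on $S\cN$ with
\[
q\,e^2XK+\mu X\psi<0 .
\]
\end{lemma}

\begin{proof}
The function $f=(XK)^2$ cannot vanish along a whole forward orbit, since the limit set of that orbit would contain a geodesic of constant curvature. By compactness there is $L$ such that $\bar f=\frac1L\int_0^Lf\circ\mathcal G_t\,\ed t$ is positive everywhere. The function $\sigma=\frac1L\int_0^L(L-t)f\circ\mathcal G_t\,\ed t$ satisfies $X\sigma=\bar f-f$. For a small constant $\kappa>0$ put
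\[
e^2=1-\kappa q\,XK,\qquad \mu\psi=-qK-\kappa q^2\sigma .
\]
Then $qe^2XK+\mu X\psi=-\kappa q^2\bar f$.
\end{proof}

For $p\in\cN$ and $F\in\R^d$, write $\xi=\T(p)F$ and define
\[
\Omega_\eps(p,F)=|\xi|\big(1+\eps^2\psi(p,\xi/|\xi|)\big),\qquad \Phi_\eps(u)=\int_\TT\Omega_\eps(u,\La u),
\]
with $\Omega_\eps=0$ if $\xi=0$. The function $\Omega_\eps$ is positively homogeneous in $F$, and
\begin{equation}\label{eq:lip}
|\Omega_\eps(p,F)-\Omega_\eps(p',F')|\leq C\big(|F-F'|+|p-p'||F|\big).
\end{equation}
For small $\eps$ we have $\frac12\|\tau(u)\|_{L^1}\leq\Phi_\eps(u)\leq2\|\tau(u)\|_{L^1}$.

The following computation is the source of the gain.

\begin{lemma}\label{lem:gain}
There are $c_0,\eps_0>0$ with the following property. Let $0<\eps\leq\eps_0$ and $(p,v)\in S\cN$, and put $a=\eps e(p,v)$, $\gamma(t)=\exp_p(tv)$ and $U=\gamma(aw)$. Then
\[
\int_{\R^m}\Omega_\eps(U,\La U)\leq a\big(1+\eps^2\psi(p,v)-c_0\eps^3\big).
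\]
\end{lemma}

\begin{proof}
All error terms are uniform on $S\cN$. Write $\gamma_j=\gamma^{(j)}(0)$, and let $K$ and $K'=XK$ be evaluated at $(p,v)$. By Taylor's formula and \eqref{eq:b},
\begin{equation}\label{eq:tay}
\La U=\sum_{j=1}^4\frac{a^j}{j!}\gamma_j\La(w^j)+O(a^5g),\qquad |\La(w^j)|\leq Cg,\qquad \int\La U=av .
\end{equation}
Since $\gamma_2$ is normal at $p$, we have $\T(U)\gamma_2=O(a)$. Since $v=\gamma'(aw)-aw\gamma_2+O(a^2)$, it follows that $\T(U)v=\gamma'(aw)+O(a^2)$. Hence $\xi=\T(U)\La U$ satisfies
\[
\xi=ag\big(\gamma'(aw)+O(a^2)\big).
\]
As $g>0$, this gives
\begin{equation}\label{eq:xi}
|\xi|=\gamma'(aw)\cdot\La U+O(a^5g)=ag\big(1+O(a^2)\big),\qquad \frac\xi{|\xi|}=\gamma'(aw)+O(a^2).
\end{equation}

Put $B_{ij}=\int w^i\La(w^j)$, which is symmetric in $i,j$ by Lemma \ref{lem:lin}. From \eqref{eq:tay},
\[
\int\gamma'(aw)\cdot\La U=a+\sum_{\substack{i,j\geq1\\ i+j\leq4}}\frac{a^{i+j}}{i!\,j!}\,(\gamma_{i+1}\cdot\gamma_j)B_{ij}+O(a^5).
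\]
Differentiating $|\gamma'|^2=1$ and $|\gamma''|^2=K$ gives
\[
\gamma_2\cdot\gamma_1=0,\quad \gamma_2\cdot\gamma_2=K,\quad \gamma_3\cdot\gamma_1=-K,\quad \gamma_3\cdot\gamma_2=\tfrac12K',\quad \gamma_4\cdot\gamma_1=-\tfrac32K'.
\]
The term in $a^2$ vanishes and the two terms in $a^3$ cancel. The coefficient of $a^4$ is
\[
K'\big(\tfrac1{12}B_{13}+\tfrac18B_{22}-\tfrac14B_{31}\big)=qK' .
\]
So $\int|\xi|=a+qK'a^4+O(a^5)$. By \eqref{eq:xi} we also have $\psi(U,\xi/|\xi|)=\psi+aw\,X\psi+O(a^2)$, where $\psi$ and $X\psi$ are evaluated at $(p,v)$. Therefore
\[
\int\Omega_\eps(U,\La U)=a\Big(1+\eps^2\psi+\eps^3e\,\big(qe^2XK+\mu X\psi\big)+O(\eps^4)\Big),
\]
and Lemma \ref{lem:weight} finishes the proof.
\end{proof}

We now arrange the bumps on a lattice. Fix $\lambda>0$. For $h$ the reciprocal of a large integer, define $r$ by
\begin{equation}\label{eq:r}
r^{m-2s}=\lambda h^m,\qquad\text{so that}\qquad (r/h)^{m-2s}=\lambda h^{2s}\to0 .
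\end{equation}
Let $Z_h$ be the smooth $h\Z^m$-periodic function of mean zero with
\begin{equation}\label{eq:Z}
\La Z_h=-\lambda+\sum_{\zeta\in h\Z^m}r^{-2s}g\Big(\frac{x-\zeta}r\Big).
\end{equation}
The right hand side has mean zero by \eqref{eq:r}.

\begin{lemma}\label{lem:two}
Let $H:\TT\times\R\to\R^d$ be smooth with $H(x,0)=0$, and let $F(x,\cdot)=\La\big(H(x,w(\cdot))\big)$, so that $|F(x,y)|\leq Cg(y)$ by \eqref{eq:b}. As $h\to0$:
\begin{enumerate}
\item $Z_h-w((\cdot-\zeta)/r)\to0$ uniformly on the cube of side $h$ centred at $\zeta\in h\Z^m$, and $\|Z_h\|_{L^1(\TT)}\to0$;
\item in $L^1(\TT)$,
\[
\La\big(H(\cdot,Z_h(\cdot))\big)(x)=-\lambda\,\partial_zH(x,0)+\sum_{\zeta\in h\Z^m}r^{-2s}F\Big(x,\frac{x-\zeta}r\Big)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\lambda$ and $H$, but not on $h$.

\emph{Step 1: the shape of $Z_h$.} Let $G$ be the $\Z^m$-periodic function of mean zero with Fourier coefficients $|2\pi\nu|^{-2s}$, $\nu\neq0$. It is smooth off $\Z^m$, and $G-\Gamma$ is smooth near $0$ \cite[Chapter VII, Theorem 2.17]{SW}. With $\theta=r/h$ and $g_\theta=\theta^{-m}g(\cdot/\theta)$, convolution over $\R^m$ gives
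\[
Z_h(x)=\lambda h^{2s}(G\ast g_\theta)(x/h),\qquad w(x/r)=\lambda h^{2s}(\Gamma\ast g_\theta)(x/h).
\]
Split $g_\theta$ by a cut-off supported in $B_{1/4}$. The inner part has bounded mass, and on $[-\frac12,\frac12]^m$ it only meets the region where $G-\Gamma$ is smooth. Every derivative of the outer part is $O(\la y\ra^{-m-\beta})$, uniformly in $\theta$. Thus
\begin{equation}\label{eq:close}
\big|\nabla^j\big(Z_h-w(\cdot/r)\big)\big|\leq C_jh^{2s-j}\qquad\text{on }[-h/2,h/2]^m .
\end{equation}
Put $\varrho=r+\operatorname{dist}(\cdot,h\Z^m)$ and $W=(r/\varrho)^{m-2s}$. By \eqref{eq:r} we have $h^{2s}\leq CW$, so
\begin{equation}\label{eq:Zb}
|\nabla^jZ_h|\leq C_jW\varrho^{-j}.
\end{equation}
Since $\int_\TT W\leq Ch^{2s}$, part 1 follows.

Take an $h\Z^m$-invariant Whitney partition of unity $\{\eta_\alpha\}$ for $\varrho$. Thus $\eta_\alpha$ is a $(C,\rho_\alpha)$-bump at a point $x_\alpha$, the function $\varrho$ is comparable to $\rho_\alpha$ on its support, and each lattice cube contains boundedly many $x_\alpha$ for each dyadic size between $r$ and $Ch$. With $M_\alpha=(r/\rho_\alpha)^{m-2s}$, and summing over $\alpha$ modulo $\Z^m$, \eqref{eq:r} gives
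\begin{equation}\label{eq:count}
\sum_\alpha M_\alpha\rho_\alpha^{m-2s}\leq C\log\frac hr,\qquad \sum_\alpha M_\alpha\rho_\alpha^{m-2s+\sigma}\leq Ch^\sigma\quad(\sigma>0).
\end{equation}

\emph{Step 2: freezing the slow variable.} Let $F_\alpha(x,y)=\eta_\alpha(y)H(x,Z_h(y))$. By \eqref{eq:Zb}, as functions of $y$,
\begin{itemize}
\item $F_\alpha(y,y)-F_\alpha(x_\alpha,y)$ is a $(CM_\alpha\rho_\alpha,\rho_\alpha)$-bump at $x_\alpha$;
\item $F_\alpha(x,y)-F_\alpha(x_\alpha,y)$ is a $(CM_\alpha\min(1,|x-x_\alpha|),\rho_\alpha)$-bump at $x_\alpha$.
\end{itemize}
Apply \eqref{eq:bump} to both, evaluate at $y=x$, and integrate in $x$. With $\sigma=\min(s,1)$ we have $\min(1,t)\leq t^\sigma$ and $\sigma<2s$, so each integral is at most $CM_\alpha\rho_\alpha^{m-2s+\sigma}$. By \eqref{eq:count},
\begin{equation}\label{eq:freeze}
\La\big(H(\cdot,Z_h(\cdot))\big)(x)=\La\big(H(x,Z_h(\cdot))\big)(x)+O(h^\sigma)\qquad\text{in }L^1(\TT).
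\end{equation}

\emph{Step 3: separating the bumps.} Write $H(x,z)=z\,\partial_zH(x,0)+b(x,z)$. The linear part is computed exactly by \eqref{eq:Z}. Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ near $0$, and define $E$ by
\[
b(x,Z_h(y))=\sum_\zeta\chi\Big(\frac{y-\zeta}h\Big)\,b\Big(x,w\Big(\frac{y-\zeta}r\Big)\Big)+E(x,y).
\]
Since $b$ vanishes to second order at $z=0$, the bounds \eqref{eq:close} and \eqref{eq:Zb} give $|\nabla_y^jE|\leq C_jh^{2s}W\varrho^{-j}$, uniformly in $x$. Decompose $E$ with the $\eta_\alpha$. By \eqref{eq:bump} and \eqref{eq:count},
\[
\int_\TT\sup_x|\La_yE(x,y)|\,\ed y\leq Ch^{2s}\log(h/r)\to0 .
\]

It remains to remove the cut-offs. The function $(1-\chi(y/h))\,b(x,w(y/r))$ is a sum of $(C(r/\rho)^{2(m-2s)},\rho)$-bumps at $0$, over dyadic $\rho\geq ch$. So its image under $\La_y$ is dominated, uniformly in $x$, by a function of integral at most
\[
Cr^{m-2s}(r/h)^{m-2s}\le Ch^{m+2s}.
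\]
There are $h^{-m}$ lattice points in $\TT$, so the total error is $O(h^{2s})$. We may now put $y=x$ and combine these estimates with \eqref{eq:freeze}.
\end{proof}

\begin{lemma}\label{lem:step}
There are $c_1>0$ and $C<\infty$ with the following property. For $0<\eps\leq\eps_0$, $\eta>0$ and $u\in C^\infty(\TT,\cN)$ there is $u'\in C^\infty(\TT,\cN)$ with
\begin{gather*}
\Phi_\eps(u')\leq(1-c_1\eps^3)\Phi_\eps(u),\qquad [u'-u]_s^2\leq C\eps\,\Phi_\eps(u),\\
\|u'-u\|_{L^\infty}\leq C\eps,\qquad \|u'-u\|_{L^1}\leq\eta .
\end{gather*}
\end{lemma}

\begin{proof}
Write $\tau=\tau(u)$. If $\tau\equiv0$, take $u'=u$. Otherwise, on the open set $\{\tau\neq0\}$, put $v=\tau/|\tau|$ and $a=\eps e(u,v)$.

Choose finitely many compact sets
\[
K_i\subset\{2^{i+1}\leq|\tau|/a<2^{i+2}\}\qquad\text{with}\qquad\sum_i\int_{K_i}|\tau|\geq\tfrac12\|\tau\|_{L^1},
\]
and put $\lambda_i=2^i$. Choose smooth functions $0\leq\phi_i\leq1$, equal to $1$ on $K_i$, with disjoint supports on which $\tau\ne0$ and $\lambda_ia<|\tau|$. Shrinking the supports, we can make
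\[
\omega=\sum_i\int_{\supp\phi_i\setminus K_i}|\tau|
\]
as small as we like. Define
\[
H_i(x,z)=\exp_{u(x)}\big(z\,\phi_i(x)a(x)v(x)\big)-u(x),\qquad u_h=u+\sum_iH_i(\cdot,Z_{h,i}(\cdot)),
\]
where $H_i=0$ off $\supp\phi_i$, and $Z_{h,i}$, $r_i$, $F_i$ are the objects of Lemma \ref{lem:two} for $\lambda_i$ and $H_i$. The supports are disjoint, so $u_h$ is a smooth map into $\cN$. We have $\partial_zH_i(x,0)=\phi_iav$, and $|F_i(x,y)|\leq C\phi_i(x)a(x)g(y)$ by \eqref{eq:b}.

By Lemma \ref{lem:two}, $\|u_h-u\|_{L^1}\to0$. For small $h$ the same lemma gives $\|u_h-u\|_{L^\infty}\leq C\eps$ and
\[
\|\La(u_h-u)\|_{L^1}\leq C\sum_i\int\lambda_i\phi_ia+o(1)\leq C\|\tau\|_{L^1}.
\]
The energy bound follows from $[u_h-u]_s^2=\int(u_h-u)\cdot\La(u_h-u)$.

We claim that
\begin{equation}\label{eq:limit}
\begin{split}
\lim_{h\to0}\Phi_\eps(u_h)={}&\int_\TT\Omega_\eps\Big(u,\La u-\sum_i\lambda_i\phi_iav\Big)\\
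&+\sum_i\lambda_i\int_\TT\int_{\R^m}\Omega_\eps\big(u(x)+H_i(x,w(y)),F_i(x,y)\big)\,\ed y\,\ed x .
\end{split}
\end{equation}
Fix a large $R$. Let $D$ be the union, over all $i$, of the balls $B_{Rr_i}(\zeta)$ with $\zeta\in h\Z^m$ which meet $\supp\phi_i$. For small $h$ these balls are disjoint, and $|D|\to0$. In the sum in Lemma \ref{lem:two}, the parts with $|x-\zeta|>Rr_i$ have total $L^1$ norm $O(R^{-\beta})$. We discard them and the $o(1)$ term, using \eqref{eq:lip}.

Outside $D$ we have $|u_h-u|\leq CR^{2s-m}+o(1)$, and what remains of $\La u_h$ is $\La u-\sum\lambda_i\phi_iav$. This yields the first integral in \eqref{eq:limit}, up to an error which vanishes as $R\to\infty$. On $D$ that bounded function contributes $o(1)$. On a ball $B_{Rr_i}(\zeta)$ we substitute $x=\zeta+r_iy$ and use Lemma \ref{lem:two}, part 1. The resulting factor is $r_i^{m-2s}=\lambda_ih^m$, so we obtain Riemann sums for the second term of \eqref{eq:limit}, with $y$ restricted to $B_R$. Letting $R\to\infty$ proves the claim.

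Since $\lambda_ia<|\tau|$ on $\supp\phi_i$, the first term in \eqref{eq:limit} equals
\[
\Phi_\eps(u)-\sum_i\int\lambda_i\phi_ia\,\big(1+\eps^2\psi(u,v)\big).
\]
For $x\in K_i$ the inner integral in the second term is bounded by Lemma \ref{lem:gain}. On the rest of $\supp\phi_i$ it is at most $Ca$. As $\lambda_ia\geq|\tau|/4$ on $K_i$,
\[
\lim_{h\to0}\Phi_\eps(u_h)\leq\Phi_\eps(u)-c_0\eps^3\sum_i\int_{K_i}\lambda_ia+C\omega\leq\Big(1-\frac{c_0\eps^3}{16}\Big)\Phi_\eps(u)+C\omega .
\]
Take $c_1=c_0/20$, choose $\omega$ small, and put $u'=u_h$ with $h$ small.
\end{proof}

When this step is repeated, the $L^\infty$ bounds add up but the $BMO$ bounds do not.

\begin{lemma}\label{lem:many}
For $0<\eps\leq\eps_0$, $\eta>0$ and $u\in C^\infty(\TT,\cN)$ there is $u'\in C^\infty(\TT,\cN)$ with
\begin{gather*}
\|\tau(u')\|_{L^1}\leq\eta,\qquad\|u'-u\|_{L^1}\leq\eta,\\
[u'-u]_{BMO}\leq C\eps,\qquad[u'-u]_s\leq C\eps^{-5/2}\|\tau(u)\|_{L^1}^{1/2}.
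\end{gather*}
The constant $C$ depends only on $m$, $s$ and $\cN$.
\end{lemma}

\begin{proof}
Let $f$ be continuous on $\TT$ and let $M,\kappa>0$. If $\|f'\|_{L^\infty}\leq M$ and $\|f'\|_{L^1}$ is small enough, depending on $f$, $M$ and $\kappa$, then
\begin{equation}\label{eq:bmo}
[f+f']_{BMO}\leq\max\big([f]_{BMO},M\big)+\kappa .
\end{equation}
Indeed, choose $\rho$ so that $f$ oscillates by at most $\kappa$ on balls of radius at most $\rho$. On those balls the mean oscillation of $f+f'$ is at most $M+\kappa$. On larger balls the mean of $|f'|^2$ is at most $C(\rho)M\|f'\|_{L^1}$.

Starting from $u^0=u$, apply Lemma \ref{lem:step} repeatedly to obtain maps $u^j$. At step $j$ make $\|u^j-u^{j-1}\|_{L^1}$ less than $2^{-j}\eta$, and so small that \eqref{eq:bmo} holds with $f=u^{j-1}-u$, $M=C\eps$ and $\kappa=2^{-j}\eps$. By induction $[u^j-u]_{BMO}\leq(C+1)\eps$ for every $j$. Moreover $\Phi_\eps(u^j)\leq(1-c_1\eps^3)^j\Phi_\eps(u)$, so
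\[
\sum_j[u^{j+1}-u^j]_s\leq C\eps^{1/2}\eps^{-3}\Phi_\eps(u)^{1/2}.
\]
Take $u'=u^j$ for a large $j$.
\end{proof}

The last ingredient inserts a prescribed value at negligible cost.

\begin{lemma}\label{lem:seed}
Let $u\in C^\infty(\TT,\cN)$, $p\in\cN$ and $\eta>0$, and let $B$ be a ball. There is $u'\in C^\infty(\TT,\cN)$, equal to $p$ on some ball inside $B$, with
\[
\|\tau(u')-\tau(u)\|_{L^1}+\|u'-u\|_{L^1}+[u'-u]_{BMO}+[u'-u]_s\leq\eta .
\]
\end{lemma}

\begin{proof}
Let $x_0$ be the centre of $B$. As $\cN$ is connected, there is a smooth $\cN$-valued map $Y(x,z)$, defined for $x$ near $x_0$ and $z\in[0,1]$, with $Y(x,0)=u(x)$ and $Y(x,1)=p$. Since $\log|y|\in BMO$, there are functions $\chi\in C_c^\infty(B_1,[0,1])$, equal to $1$ near $0$, with $[\chi]_{BMO}$ arbitrarily small. Put $u'(x)=Y(x,\chi((x-x_0)/\rho))$ on $B_\rho(x_0)$, and $u'=u$ elsewhere in $\TT$.

Then $[u'-u]_{BMO}\leq C_Y[\chi]_{BMO}+o(1)$ as $\rho\to0$. Also $u'-u$ is the periodisation of a $(C_{Y,\chi},\rho)$-bump, so $\|\La(u'-u)\|_{L^1}=O(\rho^{m-2s})$ by \eqref{eq:bump}. The other three terms therefore tend to zero with $\rho$. Choose first $\chi$ and then $\rho$.
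\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a countable basis of balls for $\TT$ and a countable dense subset of $\cN$. List the pairs $(B_j,p_j)$ of such a ball and such a point so that each pair occurs infinitely often. Put $\delta_j=2^{-j}\delta/10$. With $C$ as in Lemma \ref{lem:many}, choose $\eps_j\leq\eps_0$ and then $0<t_j\leq\delta_j$ so that
\[
C\eps_j\leq\delta_j,\qquad C\eps_j^{-5/2}(2t_j)^{1/2}\leq\delta_j .
\]

Given $u_{j-1}$, apply Lemma \ref{lem:seed} with $\eta\leq t_j$. This gives a map $\tilde u_j$ equal to $p_j$ on a ball $E_j\subset B_j$. Then apply Lemma \ref{lem:many} to $\tilde u_j$, with $\eps=\eps_j$ and $\eta\leq t_{j+1}$, to obtain $u_j$. Each $\eta$ may be decreased freely. We can therefore also arrange, for every $j$, that the $L^1$ norms of all the changes made after $\tilde u_j$ sum to less than $|E_j|/j$.

The difference $u_j-u_{j-1}$ is at most $2\delta_j$ both in $L^1$ and in $BMO$. For $j\geq2$ we have $\|\tau(\tilde u_j)\|_{L^1}\leq2t_j$, and hence $[u_j-u_{j-1}]_s\leq2\delta_j$. This holds for $j=1$ as well if $\tau(u_0)=0$. So $u_j$ converges in $H^s$ and in $BMO$ to a map $u\in H^s(\TT,\cN)\cap VMO$ with the stated bounds.

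Since $\int_{E_j}|u-p_j|<|E_j|/j$, we have $|u-p_j|<1/j$ on a subset of $B_j$ of positive measure. Thus the essential range of $u$ on every ball is $\cN$.

Finally let $\varphi\in H^s\cap L^\infty$. The space $H^s\cap L^\infty$ is an algebra, and composition with a smooth function maps its bounded sets to bounded sets \cite[Chapters 4 and 5]{RuS}. So $\T(u_j)\varphi$ is bounded in $H^s$. It converges to $\T(u)\varphi$ in $L^2$, and hence weakly in $H^s$. Therefore
\[
\la u,\T(u)\varphi\ra_s=\lim_j\la u_j,\T(u_j)\varphi\ra_s=\lim_j\int_\TT\tau(u_j)\cdot\varphi=0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Centre $\cN$ at the origin, and let $V$ be the plane spanned by two principal axes of different lengths. The ellipse $\cN'=\cN\cap V$ satisfies \eqref{eq:G}. Apply Theorem \ref{main} to $\cN'$ with $u_0$ constant. At each $p\in\cN'$ we have $\T_p\cN=\T_p\cN'\oplus V^\perp$. Since $u$ takes values in $V$, test functions with values in $V^\perp$ contribute nothing to \eqref{eq:weak}. So $u$ is weakly $s$-harmonic as a map into $\cN$.
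\end{proof}

\section{Proof of Theorem \ref{frames}}\label{sec:frames}

\begin{proof}[Proof of part 1]
Map $B_1$ onto a cube by a bi-Lipschitz homeomorphism and extend $\Pi$ by even reflections. This changes the energy and the $BMO$ seminorm by bounded factors; for the latter see \cite{Jo}. We may thus assume that $\Pi$ is defined on $\TT$. Put $\delta=[\Pi]_{BMO}$ and $U=e^{t\Delta}\Pi$. We use the standard estimates \cite[Chapter IV]{St}
\begin{equation}\label{eq:heat}
\operatorname{dist}(U,G(n,d))+t^{1/2}|\nabla U|+t|\Delta U|\leq C\delta,\qquad\int_0^{r^2}\!\!\int_{B_r(x)}|\nabla U|^2\leq C\delta^2r^m .
\end{equation}
The first holds because $\Pi$ takes values in $G(n,d)$ and its mean deviation from $U$, against the heat kernel, is at most $C\delta$.

For small $\delta$, let $\Pi_t$ be the nearest point projection of $U(\cdot,t)$ to $G(n,d)$. It converges smoothly and exponentially fast to a constant $\Pi_\infty$ as $t\to\infty$. Define $P_t\in\mathrm{SO}(d)$ by the parallel transport equation of Kato \cite{Ka},
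\[
\dot P_t=[\dot\Pi_t,\Pi_t]P_t,\qquad P_\infty=\mathrm{Id}.
\]
Differentiating $\Pi_t^2=\Pi_t$ gives $[[\dot\Pi_t,\Pi_t],\Pi_t]=\dot\Pi_t$, and so $\Pi_t=P_t\Pi_\infty P_t^{-1}$.

Drop the subscript $t$, and put $b=P^{-1}(\ed P-[\ed\Pi,\Pi]P)$. Since $\big[[\ed\Pi,\Pi],[\dot\Pi,\Pi]\big]=[\dot\Pi,\ed\Pi]$, differentiation in $t$ gives
\[
\dot b=P^{-1}[\dot\Pi,\ed\Pi]P,\qquad b(\infty)=0 .
\]
Thus $|\dot b|\leq C|\Delta U||\nabla U|$, and by \eqref{eq:heat}
\[
|b(x,t)|\leq C\delta\int_t^\infty|\nabla U(x,t')|\,\frac{\ed t'}{t'}\leq C\delta^2t^{-1/2}.
\]
Split this integral at $t'=r^2$, and apply Hardy's inequality in $t$ to the lower part. With \eqref{eq:heat} this yields
\begin{equation}\label{eq:carl}
\int_0^{r^2}\!\!\int_{B_r(x)}|b|^2\leq C\delta^4r^m .
\end{equation}
So $|b|^2\ed x\,\ed t$ is a Carleson measure. Since $\nabla U=e^{t\Delta}\nabla\Pi$, Carleson's embedding theorem \cite[Chapter II]{St} gives $\iint|b|^2|\nabla U|^2\leq C\delta^4\|\ed\Pi\|_{L^2}^2$. Also $\iint|\Delta U|^2\leq C\|\ed\Pi\|_{L^2}^2$. Hence
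\[
\|b(t)\|_{L^2}^2\leq2\int_0^\infty\!\!\int_\TT|\dot b||b|\leq C\iint|\Delta U||\nabla U||b|\leq C\delta^2\|\ed\Pi\|_{L^2}^2 .
\]
As $|\ed P|\leq C(|\nabla U|+|b|)$, we obtain $\|\ed P_t\|_{L^2}\leq C\|\ed\Pi\|_{L^2}$ for all $t>0$.

For the $BMO$ bound, fix $B_r(x_0)$ and a cut-off $\eta$ for it, supported in $B_{2r}(x_0)$, with $|\nabla\eta|\le C/r$. Put
\[
y(t)=\int\eta^2|P_t-P_{r^2}(x_0)|^2 .
\]
We have $y(r^2)\leq C\delta^2r^m$, because $|\ed P_{r^2}|\leq C\delta/r$. The derivative $\dot P$ is linear in $\Delta U$, with coefficients depending smoothly on $(P,U)$, and $P$ is bounded. One integration by parts therefore gives
\[
|y'|\leq C\int_{B_{2r}(x_0)}\big(|\nabla U|^2+|\nabla P|^2\big)+Cr^{-2}y .
\]
By Gronwall's inequality, \eqref{eq:heat} and \eqref{eq:carl}, we get $y(t)\leq C\delta^2r^m$ for $0<t\leq r^2$. Any weak $W^{1,2}$ limit $P$ of the maps $P_t$ as $t\to0$ has the required properties.
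\end{proof}

\begin{proof}[Proof of part 2]
Let $\alpha>0$ be small, $\theta=L|x|^2$, and
\[
u=(\sin\alpha\cos\theta,\ \sin\alpha\sin\theta,\ \cos\alpha).
\]
The oscillation of $u$ is at most $2\alpha$. The frame $f_1=\partial_\alpha u$, $f_2=(-\sin\theta,\cos\theta,0)$ satisfies $f_1\cdot\ed f_2=-\cos\alpha\,\ed\theta$.

A finite-energy frame has constant orientation. After changing the sign of $e_2$ if necessary, it has the form $e_1+ie_2=e^{i\varphi}(f_1+if_2)$ with $\varphi\in W^{1,2}(B_1)$, by the lifting theorem of \cite{BZ}. Then $e_1\cdot\ed e_2=\ed\varphi-\cos\alpha\,\ed\theta$. If the frame is Coulomb, the function $\vartheta=\varphi-\theta$ is smooth and
\[
\Delta\vartheta=-M,\qquad M=2mL(1-\cos\alpha).
\]
The first component of $e_1+ie_2$ is $e^{i\vartheta}+O(\alpha)$. It suffices to bound $[e^{i\vartheta}]_{BMO}$ from below when $M$ is large.

Let $x_0$ maximise $(\frac12-|x|)|\nabla\vartheta(x)|$ on $\overline{B}_{1/2}$. By the divergence theorem on $B_{1/4}$, this maximum is at least $c(m)M$. Put $\ell=|\nabla\vartheta(x_0)|^{-1}$ and $\hat\vartheta(y)=\vartheta(x_0+\ell y)$. For large $M$ we have $|\nabla\hat\vartheta(0)|=1$, and on $B_1$
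\[
|\nabla\hat\vartheta|\leq2,\qquad |\Delta\hat\vartheta|=\ell^2M\leq1 .
\]
The derivatives of $\hat\vartheta$ are harmonic, so $|\nabla^2\hat\vartheta|\leq C(m)$ on $B_{1/2}$. On a ball of small radius $\rho(m)$ about $0$, the mean oscillation of $e^{i\hat\vartheta}$ is then at least a constant $2c(m)>0$. The frame has seminorm at least $2c(m)-C\alpha$, which proves the claim for small $\alpha$ and large $L$.
\end{proof}

\appendix
\section{Condition \eqref{eq:G} is generic}

We use the $C^\infty$ topology on embeddings $\iota:\cN\to\R^d$. A limit of unit speed geodesics of constant curvature is again one. So \eqref{eq:G} is an open condition.

A geodesic of constant curvature in a compact $\cN$ is not a straight line. Its tangent vectors $v$ therefore satisfy
\begin{equation}\label{eq:jet}
\A(v,v)\neq0,\qquad XK=X^2K=\dots=X^{2n}K=0 .
\end{equation}
The number $X^jK(p,v)$ depends only on $v$ and the $(j+2)$-jet of $\iota$ at $p$. Change only the derivatives of order $j+2$, by a normal-valued symmetric form $\Theta$. The Christoffel symbols involve only tangential parts of second derivatives, so their $j$-jet at $p$ is unchanged. Hence $\gamma^{(j+2)}(0)$ changes by $\Theta(v,\dots,v)$, and the lower derivatives of $\gamma$ do not change. It follows that $X^jK$ changes by $2\A(v,v)\cdot\Theta(v,\dots,v)$, while $X^iK$ is unchanged for $i<j$.

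Thus the $2n$ equations in \eqref{eq:jet} are independent. Since $v$ ranges over a sphere of dimension $n-1$, the $(2n+2)$-jets which admit a solution $v$ form a set of codimension at least $n+1$. By Thom's transversality theorem, the jets of a generic embedding avoid this set.

\end{document}
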